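# The divisors that cut out the regions of mixed multiplier ideals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alberich-Carramiñana, Àlvarez Montaner and Dachs-Cadefau proved that on a rational surface singularity the regions of mixed multiplier ideals are cut out by the rupture and dicritical divisors. We sharpen this theorem and extend it to all normal surfaces and to $\mathbb Q$-Gorenstein varieties of every dimension. We then prove a converse, using a nonvanishing theorem for subvarieties of tori. For nondegenerate tuples, in every dimension, this determines exactly which divisors are needed and which directions of jumping walls occur. Finally, we show that constancy regions can have the homotopy type of any finite complex. In particular they need not be connected, which answers a question of the same authors.

## 1. Introduction

### 1.1. Setting

Let $X$ be a normal affine complex variety and let $\mathfrak a_1,\dots,\mathfrak a_r\subset\mathcal O(X)$ be nonzero proper ideals. Fix a projective log resolution $\pi:Y\to X$ with $\mathfrak a_i\mathcal O_Y=\mathcal O_Y(-F_i)$. Put $F=\sum F_i$ and $F_z=\sum z_iF_i$. Let $\Delta$ be the reduced simple normal crossing (snc) divisor supported on $\operatorname{Exc}(\pi)\cup\operatorname{Supp}F$.

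We assume that $K_Y$ is numerically equivalent over $X$ to an exceptional $\mathbb Q$-divisor $K_\pi$. This holds if $K_X$ is $\mathbb Q$-Cartier, and for every normal surface.

For a prime divisor $E$ with valuation $v_E$, put
$$A(E)=1+\operatorname{ord}_EK_\pi,\qquad e(E)=(v_E(\mathfrak a_1),\dots,v_E(\mathfrak a_r)).$$
For $z\in\mathbb R^r_{\ge0}$, the mixed multiplier ideal $\mathcal J(z)=H^0(Y,\lceil K_\pi-F_z\rceil)$ consists of the $h\in\mathcal O(X)$ such that
$$z\cdot e(E)<A(E)+v_E(h)\tag{1}$$
for all components $E$ of $\Delta$, or equivalently for all prime divisors over $X$. The *region* and the *constancy region* of $\lambda\in\mathbb R^r_{\ge0}$ are
$$\mathcal R(\lambda)=\{z:\mathcal J(z)\supseteq\mathcal J(\lambda)\},\qquad \mathcal C(\lambda)=\{z:\mathcal J(z)=\mathcal J(\lambda)\}.$$
Thus $\mathcal R(\lambda)$ is cut out of $\mathbb R^r_{\ge0}$ by the inequalities
$$z\cdot e(E)<A(E)+v_E(\mathcal J(\lambda)),\qquad E\subset\Delta.\tag{2}$$
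The problem is to decide which of them matter. A *facet* of a region means a facet of its closure that lies in no coordinate hyperplane. To get statements about stalks at a point, shrink $X$ until every $\pi(E)$ contains that point.

Following [ST], a component $E$ of $F$ *contributes* at $z\in\mathbb R^r_{>0}$ if some $h\in\mathcal O(X)$ gives equality in (1) for $E$ and strict inequality for all other components of $\Delta$. We say that $E$ contributes if it does so at some $z$.

### 1.2. Previous results

* For rational surface singularities, [AAD, Theorem 3.3] shows that the rupture and dicritical divisors suffice in (2). Here valence is counted in $\Delta$, and non-exceptional components count as dicritical. This builds on [ST] and [Tu].
* On surfaces, the facets of the single region $\mathcal R(0)$ are studied in [AADG]. The jumping numbers of one $\mathfrak m$-primary ideal on any normal surface are computed in [KLN].
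* For a curve on a smooth surface, Smith and Thompson [ST] showed that the contributing divisors are exactly those surviving on the log canonical model. They conjectured the same in every dimension.
* Smith and Tucker proved that multiplier ideals can be computed on the log canonical model [BV, Theorem 4.5 and Appendix]. Baumers and Veys [BV] proved the conjecture for special exceptional divisors, such as projective spaces, and disproved it in general.

### 1.3. New results

Let $B$ be the normalized blow-up of $\mathfrak a_1\cdots\mathfrak a_r$, with induced map $\beta:Y\to B$. Each $F_i$ is pulled back from $B$, and $-F$ is the pullback of an ample divisor.

For a component $E$ of $F$, let $W=W_E$ be a very general fibre of the Stein factorization of $E\to\beta(E)$. It is smooth and projective, and $\Gamma=(\Delta-E)|_W$ is snc.

Call $E$ **of general type** if $K_W+\Gamma$ is big. This includes the case where $W$ is a point. On a rational surface singularity it means exactly "rupture or dicritical".

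For a nonzero ideal $\mathfrak q$ put $D_{\mathfrak q}=\sum_{E\subset\Delta}v_E(\mathfrak q)E$. Call a component $E$ of $F$ **$\mathfrak q$-essential** if
$$K_Y+\Delta+D_{\mathfrak q}-N$$
is $\beta$-ample for some effective $\mathbb Q$-divisor $N$ not containing $E$. For $\mathfrak q=(1)$ we say **essential**. We will see that
$$\mathfrak q\text{-essential}\ \Longrightarrow\ \text{essential}\ \Longrightarrow\ \text{of general type}.\tag{3}$$
For principal ideals on a smooth variety, "essential" is the standard condition for surviving on the log canonical model.

**Theorem A (sufficient divisors).**

1. For every $\lambda$, the region $\mathcal R(\lambda)$ is cut out by the inequalities (2) of the $\mathcal J(\lambda)$-essential divisors. An element $h\in\mathcal J(0)$ lies in $\mathcal J(z)$ if and only if (1) holds for all essential divisors.
2. On any normal surface, it suffices to use in (2) the non-exceptional components, the exceptional curves with $F\cdot E<0$, and the exceptional curves with
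$$\rho_E(\lambda)\le 2\operatorname{genus}(E)+(\Delta-E)\cdot E-3,$$
where $\rho_E(\lambda)=-D_{\mathcal J(\lambda)}\cdot E\ge0$.
3. A component $E$ of $F$ is essential if and only if there are $z\in\mathbb R^r_{>0}$, $s\in\mathbb Q_{>0}$ and $0\ne h\in\mathcal O(X)$ such that $z\cdot e(E')\le A(E')+s\,v_{E'}(h)$ for all $E'\subset\Delta$, with equality exactly for $E'=E$.

Part 2 is strictly stronger than [AAD, Theorem 3.3], even on $\mathbb C^2$. Part 1 refines the Smith–Tucker bound by taking $\lambda$ into account. Part 3 says that the Smith–Thompson conjecture becomes true if fractional powers of $h$ are allowed.

The main results concern the harder case $s=1$. For a component $E$ of $F$ put
$$M=e(E)^\perp\cap\mathbb Z^r,\qquad T=\operatorname{Hom}(M,\mathbb C^*).$$
Let $f_i$ generate $\mathfrak a_i\mathcal O_B$ at the point $\beta(W)$. For $m\in M$, the function $\prod f_i^{m_i}$ restricts to a unit $g^m$ on $W\setminus\Gamma$, with divisor $F_m|_W$. These units define the **initial map**
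$$g:W\setminus\Gamma\to T.$$

**Theorem B (necessary divisors).** Suppose that the initial map of $E$ is generically finite onto its image, and that the closure of the image is invariant under no subtorus of positive dimension. Then $E$ contributes, and for some $\lambda$ its inequality (2) defines a facet of $\mathcal R(\lambda)$.

No assumption is made on the singularities of the image.

Call the tuple **nondegenerate** (for $\pi$) if $\Omega^1_Y(\log\Delta)$ is locally generated by pullbacks of differentials on $B$ and by the forms $d\log f_i$, where $f_i$ is a local generator of $\mathfrak a_i\mathcal O_B$. This is a relative version of Tevelev's schön condition [Te]. Examples are given in §4.3. In particular, every tuple becomes nondegenerate after finitely many principal ideals are added to it.

**Theorem C (the exact answer).** For a nondegenerate tuple and a component $E$ of $F$,
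$$E\text{ contributes}\iff E\text{ is essential}\iff E\text{ is of general type}.$$
Moreover:

1. The outer normal directions of the facets of all the regions are exactly the directions of the vectors $e(E)$ with $E$ of general type.
2. Let $S$ be any set of prime divisors over $X$. Then $\mathcal J(z)=\{h\in\mathcal J(0):(1)\text{ holds for all }E\in S\}$ for every $z$ if and only if $S$ contains all components of general type.
3. There is a dense open cone in $\mathbb R^r_{>0}$ such that, for each integral point $n$ in it, every component of general type contributes a jumping number to the single ideal $\mathfrak a_1^{n_1}\cdots\mathfrak a_r^{n_r}$.

Part 3 proves the Smith–Thompson conjecture, in every dimension, for nondegenerate divisors whose multiplicities lie in a dense open cone. The example in [BV] shows that Theorem C needs some hypothesis. For degenerate tuples, Theorems A and B give upper and lower bounds, and we do not claim that they agree.

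Whether constancy regions are connected was left open in [AAD, §2]. The same question for mixed test ideals is [PC, Question 5.18].

**Theorem D.** Every nonempty finite simplicial complex is homotopy equivalent to a constancy region of a tuple of $(x,y)$-primary monomial ideals in $\mathbb C[x,y]$. For pairs of such ideals, a constancy region can have any positive number of connected components. Both statements also hold for mixed test ideals in $\mathbb F_p[x,y]$.

## 2. Proof of Theorem A

The proof is a form of the classical tie-breaking trick. It uses no vanishing theorem and no minimal model program. In particular, part 2 holds over an algebraically closed field of any characteristic.

**Lemma 2.1.** Let $L$ be a $\mathbb Q$-divisor on $Y$. Let $G\equiv_\beta L$ be an effective $\mathbb R$-divisor that omits some component of $F$. Then there are a component $E$ of $F$ omitted by $G$, and an effective $\mathbb Q$-divisor $N$ omitting $E$, such that $L-N$ is $\beta$-ample.

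*Proof.* Since $\pi$ is birational and $X$ is affine, every line bundle on $Y$ has a nonzero section. So there is an effective $N_0$ with $-N_0$ ample.

Among the components of $F$ omitted by $G$, choose $E$ minimizing $t=\operatorname{ord}_EN_0/\operatorname{ord}_EF$. For small $\varepsilon>0$, the divisor
$$N=G+\varepsilon(N_0-tF)$$
is effective and omits $E$. Since $F\equiv_\beta0$, the divisor $L-N\equiv_\beta-\varepsilon N_0$ is $\beta$-ample. Ampleness is open, so we may perturb the nonzero coefficients of $N$ to be rational. ∎

*Proof of (3).* A general $h\in\mathfrak q$ has $\operatorname{div}_Yh=D_{\mathfrak q}+C$, where $C\ge0$ has no component in $\Delta$. Hence
$$K_Y+\Delta+D_{\mathfrak q}-N\sim K_Y+\Delta-(N+C),$$
which gives the first implication. If $E$ is essential, then $K_W+\Gamma\sim(K_Y+\Delta)|_W$ is ample plus effective, hence big.

*Part 1.* Let $0\neq\mathfrak q\subseteq\mathcal J(0)$. The coefficients of $K_\pi+\Delta+D_{\mathfrak q}$ along $\Delta$ are the positive numbers $A(E)+v_E(\mathfrak q)$.

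Suppose $\mathfrak q\not\subseteq\mathcal J(z)$. Then for some $0<c\le1$ the divisor
$$G=K_\pi+\Delta+D_{\mathfrak q}-cF_z$$
is effective and omits a component of $F$. By Lemma 2.1 it omits a $\mathfrak q$-essential component $E$. Therefore
$$z\cdot e(E)\ge c\,z\cdot e(E)=A(E)+v_E(\mathfrak q).$$
Apply this to $\mathfrak q=\mathcal J(\lambda)$ and to $\mathfrak q=(h)$, and use (3).

*Part 2.* Take $\mathfrak q=\mathcal J(\lambda)$ and $C$ as above. For exceptional $E$ we have $\rho_E(\lambda)=C\cdot E\ge0$. If $F\cdot E=0$, then $\beta$ contracts $E$. If $E$ is also $\mathfrak q$-essential, adjunction gives
$$0<(K_Y+\Delta+D_{\mathfrak q})\cdot E=2\operatorname{genus}(E)-2+(\Delta-E)\cdot E-\rho_E(\lambda).$$
Now apply part 1.

*Part 3.* Given $z,s,h$, apply Lemma 2.1 to $L=K_Y+\Delta$ and $G=K_\pi+\Delta+s\operatorname{div}h-F_z$. The only component of $F$ omitted by $G$ is $E$, so $E$ is essential.

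Conversely, let $E$ be essential. Enlarging $N$ slightly, we may assume that it contains every other component of $\Delta$. For a large integer $t$, the divisor $H=K_\pi+\Delta-N-tF$ is ample. Choose $m>0$ with $mH$ integral and globally generated. Choose a rational function $h$ such that $C=\operatorname{div}h+mH$ is effective and has no component in $\Delta$. Then
$$K_\pi+\Delta+\tfrac1m\operatorname{div}h-tF=N+\tfrac1mC.$$
Along non-exceptional prime divisors we have $K_\pi=0$ and $\Delta\le tF$. So $h$ has no poles on $X$, and $h\in\mathcal O(X)$. Take $z=(t,\dots,t)$ and $s=1/m$. ∎

**Example 2.2.** Take $r\ge3$ distinct lines through the origin of $\mathbb C^2$, and $\lambda=(t,\dots,t)$ with $0\le t<1$. Then $\mathcal J(\lambda)=(x,y)^k$, and every $0\le k\le r-2$ occurs. The region is given by $z_i<1$ and $\sum z_i<k+2$.

The last inequality comes from a rupture divisor with $\rho_E(\lambda)=k$, so [AAD] always retains it. Theorem A retains it exactly when $k\le r-3$, which is exactly when it is needed.

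## 3. A nonvanishing theorem for subvarieties of tori

Let $W$ be a smooth projective complex variety of dimension $d$, and let $\Gamma=\sum\Gamma_l$ be an snc divisor on it. Let $T$ be a torus with character lattice $M$, and let $g:W\setminus\Gamma\to T$ be a morphism. Extend $m\mapsto\operatorname{div}g^m$ linearly to $M_{\mathbb R}$.

**Theorem 3.1.** Suppose that $g$ is generically finite onto its image, and that the closure $V$ of the image is invariant under no subtorus of positive dimension. Let $P\equiv0$ be a $\mathbb Q$-divisor whose fractional part is supported on $\Gamma$. Put $P_a=P+\operatorname{div}g^a$. Then
$$H^0(W,K_W+\lceil P_a\rceil)\ne0$$
for all $a$ in some nonempty open subset of $M_{\mathbb R}$.

This is a toric counterpart of the theorem of Ein and Lazarsfeld [EL] that a resolution of a subvariety of general type of an abelian variety has $\chi(\omega)>0$. Our strategy is modelled on theirs. Their derivative complex is replaced by a complex built from a hyperplane arrangement.

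For a $\mathbb Q$-divisor $Q$ with fractional part supported on $\Gamma$, write $\mathcal K(Q)=\mathcal O_W(K_W+\lceil Q\rceil)$. Call a sheaf *acyclic* if all its cohomology vanishes, including $H^0$. We use two standard facts.

**(I) Birational invariance.** Let $\mu:W'\to W$ be a log resolution of $(W,\Gamma)$ that is an isomorphism outside $\Gamma$. Then $H^i(W',\mathcal K(\mu^*Q))=H^i(W,\mathcal K(Q))$ for all $i$. This is local vanishing [La, Theorem 9.4.1] for the divisor $\lceil Q\rceil-Q$, whose multiplier ideal is trivial.

**(II) Kawamata–Viehweg vanishing.** If $Q$ is nef of numerical dimension $\nu$, then $H^i(\mathcal K(Q))=0$ for $i>d-\nu$. For $\nu=d$ this is [La, Theorem 9.1.18]. The case $\nu<d$ follows by induction on $d$ from the adjunction sequence of a general, sufficiently ample hypersurface.

### Proof of Theorem 3.1

The case $d=0$ is trivial, so let $d>0$.

**Step 1. Some $\mathcal K(P_a)$ with $a\in M_{\mathbb Q}$ is not acyclic.**

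Suppose that they all are. Choose $m_1,\dots,m_d\in M$ with $g^{m_1},\dots,g^{m_d}$ algebraically independent. By (I), we may assume in this step that each $g^{m_i}$ is a morphism $W\to\mathbb P^1$. Its zero divisor $Z_i$ and its pole divisor $Z_i'$ are then disjoint and supported on $\Gamma$.

Fix $i$ and write $Z=Z_i$, $Z'=Z_i'$.

*Claim. If $\mathcal K(Q+s(Z-Z'))$ is acyclic for all $s\in\mathbb Q$, then $\mathcal K(Q+Z)$ is acyclic.*

The ceiling function is left continuous. So for fixed $s$ and small rational $\varepsilon>0$,
$$\mathcal K\big(Q+(s+\varepsilon)(Z-Z')\big)=\mathcal K\big(Q+(s+\varepsilon)Z-sZ'\big)\supseteq\mathcal K\big(Q+s(Z-Z')\big).$$
The quotient $\mathcal G_s$ is acyclic and supported on $Z$. Since $Z\cap Z'=\emptyset$,
$$\mathcal G_s\cong\mathcal K(Q+(s+\varepsilon)Z)\,/\,\mathcal K(Q+sZ).$$
As $s$ goes from $0$ to $1$, the sheaf $\mathcal K(Q+sZ)$ jumps finitely many times, at rational values. Thus $\mathcal K(Q+Z)/\mathcal K(Q)$ has a finite filtration with quotients of the form $\mathcal G_s$. Since $\mathcal K(Q)$ is acyclic, the claim follows.

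Applying the claim repeatedly, we find that $\mathcal K(P_a+\sum n_iZ_i)$ is acyclic for all $a\in M_{\mathbb Q}$ and all integers $n_i\ge0$. Hence
$$\chi\big(K_W+\lceil P\rceil+n\textstyle\sum Z_i\big)=0\qquad\text{for all }n\ge0.$$
But $(\sum Z_i)^d>0$, because $W\to(\mathbb P^1)^d$ is generically finite. This contradicts Riemann–Roch.

**Step 2. Choice of a cell.**

Let $c_l(a)$ be the coefficient of $\Gamma_l$ in $P_a$. It is a rational affine function of $a$, and we write $\phi_l$ for its linear part. The hyperplanes $\{c_l=n\}$, with $\phi_l\ne0$ and $n\in\mathbb Z$, form a locally finite rational arrangement in $M_{\mathbb R}$. On each relatively open cell $\sigma$ of the arrangement, $\mathcal K(P_a)$ is a fixed sheaf $\mathcal K_\sigma$.

By Step 1 there are cells with $\mathcal K_\sigma$ not acyclic. Choose one of least codimension $k$. Let $M_\sigma\subseteq M_{\mathbb R}$ be the linear space parallel to $\sigma$.

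**Step 3. $H^i(\mathcal K_\sigma)=0$ for $i<k$.**

Let $\Lambda$ be the set of $l$ such that $\phi_l\neq0$ and $c_l$ is an integer on $\sigma$. The forms $\phi_l$, $l\in\Lambda$, cut $M_{\mathbb R}/M_\sigma\cong\mathbb R^k$ into a complete fan. Its relatively open cones $\tau$ correspond to the cells whose closure contains $\sigma$, and
$$\mathcal K_\tau=\mathcal K_\sigma\Big(\sum_{l\in\Lambda,\ \phi_l>0\text{ on }\tau}\Gamma_l\Big).$$
If $\tau$ is a face of $\tau'$, then $\mathcal K_\tau\subseteq\mathcal K_{\tau'}$. Orient the cones. These inclusions, multiplied by the incidence signs, give a complex of sheaves
$$\mathcal F^\bullet:\quad \mathcal K_\sigma\to\bigoplus_{\dim\tau=1}\mathcal K_\tau\to\dots\to\bigoplus_{\dim\tau=k}\mathcal K_\tau$$
in degrees $0,\dots,k$.

We claim that $\mathcal F^\bullet$ is exact in degrees less than $k$. This can be checked on completed stalks. Trivialize $\mathcal K_\sigma$, and choose local coordinates that include equations of the components of $\Gamma$ through the point. The completed complex is then a product of complexes of vector spaces, one for each Laurent monomial that occurs.

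Such a monomial has simple poles along the $\Gamma_l$ with $l$ in some subset $J\subseteq\Lambda$, and no other poles. It belongs to $\mathcal K_\tau$ exactly when $\tau$ lies in
$$U_J=\{\phi_l>0\text{ for all }l\in J\}.$$
Its complex is therefore the cellular complex computing $H_c^*(U_J,\mathbb C)$. The set $U_J$ is open and convex, so it is empty or homeomorphic to $\mathbb R^k$. Thus $H^i_c(U_J,\mathbb C)=0$ for $i<k$, which proves the claim.

It follows that $\mathbb H^i(W,\mathcal F^\bullet)=0$ for $i<k$. By the minimality of $k$, the terms of $\mathcal F^\bullet$ in positive degree are acyclic. Hence $\mathbb H^i(W,\mathcal F^\bullet)=H^i(\mathcal K_\sigma)$ for all $i$.

**Step 4. Vanishing in high degrees.**

Let $T_\sigma\subseteq T$ be the $k$-dimensional subtorus on which all characters in $M\cap M_\sigma$ are trivial. Let $\nu$ be the dimension of the image of $V$ in $T/T_\sigma$. We claim that
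$$H^i(\mathcal K_\sigma)=0\qquad\text{for }i>d-\nu.\tag{4}$$

Choose $m_1,\dots,m_\nu\in M\cap M_\sigma$ with the $g^{m_i}$ algebraically independent. Choose $\mu$ as in (I) so that they become morphisms to $\mathbb P^1$. The sum $Z$ of their zero divisors on $W'$ is nef of numerical dimension $\nu$.

Some $g^{m_i}$ vanishes along each component of $Z$. So the coefficient of $\mu^*P_a$ along that component is a nonconstant affine function of $a\in\sigma$. Choose a rational $a\in\sigma$ at which none of these coefficients is an integer. For small rational $\varepsilon>0$ we then have
$$\lceil\mu^*P_a\rceil=\lceil\mu^*P_a+\varepsilon Z\rceil,\qquad \mu^*P_a+\varepsilon Z\equiv\varepsilon Z.$$
Now (4) follows from (I) and (II).

**Step 5. Conclusion.**

Suppose $k>0$. Since $V$ is not $T_\sigma$-invariant,
$$d<\dim(T_\sigma\cdot V)=\nu+k.$$
So (4) gives $H^i(\mathcal K_\sigma)=0$ for $i\ge k$. Together with Step 3, this makes $\mathcal K_\sigma$ acyclic, a contradiction.

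Hence $k=0$, the cell $\sigma$ is open, and $\nu=d$. By (4), the sheaf $\mathcal K_\sigma$ has no higher cohomology. It is not acyclic, so $H^0(\mathcal K_\sigma)\ne0$. ∎

## 4. Proofs of Theorems B and C

### 4.1. Proof of Theorem B

**A section on $W$.** Put $e=e(E)\neq0$ and choose $z^0\in\mathbb Q^r$ with $z^0\cdot e=\operatorname{ord}_EK_\pi$. Choose an integral divisor $L$ on $W$ with $\mathcal O_W(K_W+L)\cong\mathcal O_Y(E)|_W$. The divisor $K_\pi-F_{z^0}$ is supported on $\Delta-E$, so we may set
$$P=(K_\pi-F_{z^0})|_W+L.$$
Its fractional part is supported on $\Gamma$. The $F_i$ are trivial on $W$, and $W$ has trivial normal bundle in $E$. Hence $P\equiv(K_Y+E)|_W-K_W\equiv0$.

For $z\in\mathbb Q^r$ put $\mathcal L_z=\mathcal O_Y(\lceil K_\pi-F_z\rceil+E)|_E$. Since $W$ is transverse to $\Delta-E$, rounding commutes with restriction to $W$. So for $a\in M_{\mathbb Q}$,
$$\mathcal L_{z^0-a}|_W\cong\mathcal O_W(K_W+\lceil P_a\rceil).$$
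By Theorem 3.1, $H^0(W,\mathcal L_z|_W)\ne0$ for some rational $z=z^0-a$.

**A section on $E$.** The fibre $W$ is very general, and there are only countably many bundles $\mathcal L_z$. So generic base change gives $\beta_*\mathcal L_z\ne0$. Since $-F$ is the pullback of an ample divisor on $B$, we get $H^0(E,\mathcal L_z(-nF))\ne0$ for $n\gg0$.

Replace $z$ by $z+(n,\dots,n)$. Then $z\in\mathbb Q^r_{>0}$, the number $z\cdot e-A(E)$ is an integer, and $H^0(E,\mathcal L_z)\neq0$.

**A function on $X$.** We lift the section as in [ST]. The divisor $K_\pi-K_Y-F_z$ is $\pi$-nef and $\pi$-big, with snc fractional part. Relative Kawamata–Viehweg vanishing [KMM, Theorem 1-2-3] gives
$$H^1(Y,\lceil K_\pi-F_z\rceil)=0.$$
So a nonzero section of $\mathcal L_z$ lifts to a rational function $h\in H^0(Y,\lceil K_\pi-F_z\rceil+E)$. It satisfies $v_E(h)=z\cdot e-A(E)$, and it satisfies (1) for all other components of $\Delta$.

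The function $h$ has no pole along a non-exceptional prime divisor other than $E$. If $E$ is non-exceptional, then $z\cdot e$ is a positive integer and $v_E(h)=z\cdot e-1\ge0$. So $h\in\mathcal O(X)$, and $E$ contributes at $z$.

**A facet.** Let $H$ be the hyperplane through $z$ with normal $e$. The same $h$ shows that $E$ contributes at all points of $H$ near $z$. The hyperplanes
$$\{z':z'\cdot e(E')=A(E')+j\},\qquad E'\subset \operatorname{Supp}F,\ j\in\mathbb Z,$$
form a locally finite family. Move $z$ within $H$ so that it lies on none of them except $H$.

For small $\varepsilon>0$, the ideal $\mathcal J((1-\varepsilon)z)$ is independent of $\varepsilon$ and contains $h$. Put $\lambda=(1-\varepsilon)z$. Then $z$ lies in the closure of $\mathcal R(\lambda)$, and
$$z\cdot e\le A(E)+v_E(\mathcal J(\lambda))\le A(E)+v_E(h)=z\cdot e.$$
So the inequality (2) of $E$ becomes an equality at $z$. Every other inequality (2) that does so defines the same hyperplane $H$. Near $z$, the region is therefore an open half-space bounded by $H$. ∎

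**Example 4.1.** Let $f_1,\dots,f_r\in\mathbb C[x_1,\dots,x_n]$, $n\ge2$, have lowest-degree forms $p_i$ of degrees $d_i>0$. Suppose that the closure of the image of $(p_1,\dots,p_r):\mathbb C^n\to\mathbb C^r$ has dimension $n$ and is invariant under no two-dimensional subtorus of $(\mathbb C^*)^r$. Theorem B applies to the blow-up of the origin. So some region has a facet with normal $(d_1,\dots,d_r)$, however singular the hypersurfaces $p_i=0$ and their intersections are.

### 4.2. Proof of Theorem C

A contributing divisor is essential by Theorem A(3), and an essential divisor is of general type by (3). Let $E$ be of general type. We check the hypotheses of Theorem B; compare [HKT, §3].

First we show that the forms $d\log g^m$, $m\in M$, generate $\Omega^1_W(\log\Gamma)$. Lift a local section of this bundle to $\Omega^1_Y(\log(\Delta-E))$. By nondegeneracy the lift has the form
$$\eta+\sum c_i\,d\log f_i,$$
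where $\eta$ comes from $\beta^*\Omega^1_B$ and $c_i\in\mathcal O_Y$. Its residue along $E$ vanishes, so $c\cdot e(E)$ vanishes on $E$. Thus $c=c'+xc''$, where $c'\in M\otimes\mathcal O_Y$ and $x$ is a local equation of $E$. The forms $\eta$ and $x\,d\log f_i$ restrict to zero on $W$, which proves the assertion.

Consequently $g$ is unramified, hence generically finite onto its image. The surjection $M\otimes\mathcal O_W\to\Omega^1_W(\log\Gamma)$ defines a morphism
$$\gamma:W\to\operatorname{Gr}(\dim W,\operatorname{Lie}T),\qquad\gamma^*\mathcal O(1)\cong\mathcal O_W(K_W+\Gamma).$$
Since $K_W+\Gamma$ is big, $\gamma$ is generically finite onto its image.

Let $V$ be the closure of the image of $g$. For general $w$, the space $\gamma(w)$ is the tangent space of $V$ at $g(w)$, translated to the identity. If $V$ were invariant under a subtorus of positive dimension, this translated tangent space would be constant along its orbits. That would give $\dim\gamma(W)<\dim W$. So Theorem B applies, and $E$ contributes.

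*Part 1* now follows from Theorem A(1), the implications (3), and Theorem B.

*Part 2.* Sufficiency follows from Theorem A(1). For necessity, let $E$ contribute at $z$ by means of $h$. Then $h\in\mathcal J(0)\setminus\mathcal J(z)$. The divisor
$$G=K_\pi+\Delta+\operatorname{div}h-F_z$$
is effective and contains every component of $\Delta-E$. For any prime divisor $E'$ over $X$,
$$A(E')+v_{E'}(h)-z\cdot e(E')=A_{Y,\Delta}(E')+v_{E'}(G),$$
where $A_{Y,\Delta}\ge0$ is the log discrepancy of the snc pair $(Y,\Delta)$.

Suppose $v_{E'}\ne v_E$ and $A_{Y,\Delta}(E')=0$. Then the centre of $E'$ on $Y$ is a stratum of $\Delta$ contained in $\Delta-E$, so $v_{E'}(G)>0$. Hence $h$ satisfies (1) for every prime divisor over $X$ other than $E$. So $S$ must contain $E$.

*Part 3.* Let $E$ be of general type, and let $O_E\subseteq\mathbb R^r_{>0}$ be the union of the rays through points at which $E$ contributes. If $E$ contributes at $z$, it contributes at the nearby points of a hyperplane that misses the origin. So $O_E$ is open.

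Multiplying $h$ by general elements of the $\mathfrak a_i$ shows that $E$ also contributes at every point of $z+\mathbb Z^r_{\ge0}$. So $O_E$ is dense. The intersection of the finitely many cones $O_E$ is the required cone. ∎

### 4.3. Nondegenerate tuples

**(a) Schön varieties.** Let $X\subseteq\mathbb C^r$ and $\mathfrak a_i=(x_i)$. Suppose that $Y$ is the strict transform of $X$ in a smooth toric modification of $\mathbb C^r$, and that $Y$ is transverse to all torus orbits. Then the forms $d\log x_i$ generate $\Omega^1_Y(\log\Delta)$, so the tuple is nondegenerate. Linear subspaces $X$ give the essential central hyperplane arrangements.

**(b) Newton nondegenerate systems.** Consider $(x_1,\dots,x_n,f_1,\dots,f_s)$ on $\mathbb C^n$. Suppose that on some smooth toric modification the strict transforms of the $f_i$ are smooth and form an snc divisor with the toric boundary. Each strict transform is locally defined by $f_i$ divided by a monomial, so the tuple is nondegenerate.

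**(c) Enlarging any tuple.** This construction follows an idea of Luxton and Qu [LQ]. Choose $\pi$ so that $-N$ is ample for some effective $N$ supported on $\Delta$, as holds for Hironaka's resolutions. After multiplying $N$, we may assume that $-N$ and all $-N-E$, for $E\subset\Delta$, are very ample over $X$. Their sections are regular functions on $X$.

Add to the tuple the principal ideals of sufficiently many general sections of each of these bundles. By Bertini's theorem, $\pi$ is still a log resolution. Each component of the new boundary is locally defined by a ratio of two added functions. Moreover $\Omega^1_{Y/X}$ is locally generated by the differentials $du=u\,d\log u$ of regular ratios $u$ of this kind. So the enlarged tuple is nondegenerate.

## 5. Proof of Theorem D

Let $\mathfrak a_i\subset\mathbb C[x,y]$ be monomial ideals with Newton polygons $\Pi_i$. By Howald's formula [Ho], for $z\ne0$ the ideal $\mathcal J(z)$ is spanned by the monomials $x^{m_1-1}y^{m_2-1}$ with $m\in\mathbb Z^2_{>0}$ in the interior of $\sum z_i\Pi_i$.

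The same formula gives test ideals in characteristic $p$ [HY, Theorem 4.8]. In both settings, the mixed formula follows from the one-ideal formula for rational $z$, and then from right continuity. So it suffices to treat multiplier ideals.

**Example 5.1.** Let $\mathfrak a_1=(x^4,xy,y^3)$ and $\mathfrak a_2=(x^4,xy^2,y^4)$. Then $x^iy^j\in\mathcal J(z)$ if and only if
$$3z_1+4z_2<2i+j+3,\qquad5z_1+8z_2<2i+3j+5,\qquad4z_1+4z_2<i+3j+4.$$
Hence $\mathcal J(\tfrac54,0)=\mathcal J(0,\tfrac78)=(x^2,y)$. On the ray $z=t(1,\tfrac14)$, each of $x$ and $y$ lies in $\mathcal J(z)$ exactly when $t<1$. This ray misses the constancy region of $(x^2,y)$ and separates two of its points. So that region is disconnected.

Let $\Sigma=\{u\in\mathbb R^r_{\ge0}:\sum u_i=1\}$.

**Proposition 5.2.** Let $\ell_a,\ell_a'$, for $1\le a\le s$, be rational affine functions on $\Sigma$. Suppose that
$$U=\{u\in\Sigma:\max(\ell_a(u),\ell_a'(u))>0\text{ for all }a\}$$
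is nonempty. Then some $r$-tuple of $(x,y)$-primary monomial ideals has a constancy region homeomorphic to $U\times[0,1)$.

*Proof.* Adding the pair $\ell=\ell'=1$ if necessary, we may assume $s\ge1$. Let $\Pi$ be the Newton polygon with vertices
$$(\xi,(s+2-\xi)^2),\qquad \xi=0,\tfrac12,1,\dots,s+2.$$
The points of $\mathbb Z^2_{>0}$ on its boundary are the $s+1$ vertices with $\xi=1,\dots,s+1$. Call them $b_0,\dots,b_s$. Each lies on two compact edges, and no edge contains two of them. Write
$$\Pi=\{m\in\mathbb R^2_{\ge0}:\langle w_j,m\rangle\ge1\text{ for all }j\},$$
with one $w_j\in\mathbb Q^2_{>0}$ for each compact edge.

For $a\ge1$, set $\psi_j=\ell_a$ for one edge through $b_a$, and $\psi_j=\ell_a'$ for the other. Set $\psi_j=0$ for the remaining edges. For small rational $\varepsilon>0$, the polygons
$$\Pi(u)=\{m\in\mathbb R^2_{\ge0}:\langle w_j,m\rangle\ge1+\varepsilon\psi_j(u)\text{ for all }j\},\qquad u\in\Sigma,$$
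all have the same normal fan as $\Pi$. Hence $\Pi(u)=\sum u_i\Pi_i$, where $\Pi_i$ is the polygon at the $i$-th vertex of $\Sigma$.

Choose an integer $q>0$ such that all $q\Pi_i$ have integral vertices. Let $\mathfrak a_i$ be a monomial ideal with Newton polygon $q\Pi_i$. It is $(x,y)$-primary. The monomial attached to $m\in\mathbb Z^2_{>0}$ lies in $\mathcal J(tu/q)$ if and only if
$$t<\theta_m(u):=\min_j\frac{\langle w_j,m\rangle}{1+\varepsilon\psi_j(u)}.$$

The numbers $\langle w_j,m\rangle$ have a common denominator. So for $\varepsilon$ small enough, the following hold for all $u\in\Sigma$:

* $\theta_m(u)>1$ for all $m$ in the interior of $\Pi$;
* $\theta_m(u)<1$ for the finitely many $m\notin\Pi$;
* $\theta_{b_0}(u)=1$;
* for $a\ge1$, we have $\theta_{b_a}(u)<1$ if and only if $\max(\ell_a(u),\ell'_a(u))>0$.

Let $I$ be the ideal spanned by the monomials attached to $b_0$ and to the interior lattice points of $\Pi$. Let $\alpha(u)$ be the maximum of $\theta_m(u)$ over the finitely many other $m\in\mathbb Z^2_{>0}$. Then
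$$\mathcal J(tu/q)=I\iff\alpha(u)\le t<1.$$
The function $\alpha$ is continuous and positive, and $\alpha(u)<1$ exactly when $u\in U$. So the constancy region of $I$ is homeomorphic to $U\times[0,1)$. ∎

*Proof of Theorem D.* For $r=2$, take $\ell_a=-\ell_a'=u_1-\frac a{s+1}$. Then $U$ has exactly $s+1$ components.

Now let $\mathsf K$ be a nonempty finite simplicial complex. After barycentric subdivision, we may assume that any set of pairwise adjacent vertices spans a face. Number the vertices $1,\dots,r$ and view $\mathsf K$ as a subcomplex of $\Sigma$. Put $\delta=1/(r+1)$. For each non-edge $\{i,j\}$ take the pair of functions $\delta-u_i$ and $\delta-u_j$. Then
$$U=\{u\in\Sigma:\min(u_i,u_j)<\delta\text{ for every non-edge }\{i,j\}\}\supseteq\mathsf K.$$

Let $p(u)\in\Sigma$ be the normalization of the nonzero vector $(\max(u_i-\delta,0))_i$. For $u\in U$, the support of $p(u)$ contains no non-edge, so $p(u)\in\mathsf K$.

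Along the segment from $u$ to $p(u)$, coordinates smaller than $\delta$ stay smaller than $\delta$, and zero coordinates stay zero. So the segment lies in $U$, and it lies in $\mathsf K$ if $u\in\mathsf K$. Thus $p$ is a homotopy inverse of the inclusion $\mathsf K\subseteq U$. Proposition 5.2 completes the proof. ∎
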